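\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\e}{\varepsilon}
\newcommand{\dpr}{\mathcal D'}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}

\title[Three divergence free matrix fields]{The three divergence free matrix fields problem and the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of M.~Palombaro and M.~Ponsiglione: a divergence free matrix field on a connected open subset of $\R^n$, with values in $\{A_1,A_2,A_3\}\subset\M^{m\times n}$, is constant whenever $\rank(A_i-A_j)=n$ for $i\neq j$. The proof consists of one application of the product rule to the mollified characteristic functions of two phases. It does not use the three gradient theorem, which becomes a corollary in the case of exact solutions.

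The same identity shows that only two of the three rank conditions are needed for a given phase to be trivial. It also yields a rigidity estimate for fields with values in the plane through the three matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The question of which finite sets of matrices can be the range of a non-constant solenoidal field was raised by A.~Garroni and V.~Nesi \cite{GN}, in analogy with the corresponding question for gradients. This note concerns sets of three matrices. We first fix the terminology. The divergence of a matrix field is always taken row by row.

\medskip
\noindent{\it Definition 1.}
Let $\Om\subset\R^n$ be open and connected, and let $K\subset\M^{m\times n}$ be finite. An \emph{exact solution} is a measurable field $B$, not constant almost everywhere, such that
\begin{equation}\label{pb}
\Div B=0\quad\text{in }\dpr(\Om,\R^m),\qquad B(x)\in K\quad\text{a.e. in }\Om .
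\end{equation}
If there is none, $K$ is called \emph{rigid for exact solutions}.

\medskip
\noindent{\it Definition 2.}
For bounded $\Om$, an \emph{approximate solution} of \eqref{pb} is a sequence $\{B_h\}$, bounded in $L^\infty$, such that $\Div B_h\to0$ in $W^{-1,2}$, $\dist(B_h,K)\to0$ in measure, and no subsequence converges in measure to an element of $K$.

\medskip
Let us recall what happens for gradients, when no two elements of $K$ differ by a matrix of rank one. Rigidity for two matrices is due to J.~M.~Ball and R.~D.~James \cite{BJ}. For three matrices it is due to V.~\v Sver\'ak \cite{Sv}, and the statement on exact solutions is also attributed to K.~Zhang (see \cite{CK,Mu}). Four matrices are still rigid for exact solutions, by a theorem of M.~Chleb\'\i k and B.~Kirchheim \cite{CK} whose proof was recently simplified in \cite{Bu}. Five need not be \cite{Ki}.

For the divergence, simple laminates between $A_i$ and $A_j$ exist as soon as $A_i-A_j$ has a non-trivial kernel, so the natural assumption is $\rank(A_i-A_j)=n$. Under this assumption, Garroni and Nesi \cite{GN} proved rigidity for two matrices and, for $n\ge3$, found triples which admit approximate solutions. Exact solutions for triples were ruled out by the following result, which is the subject of this note.

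\begin{theorem}[M.~Palombaro, M.~Ponsiglione, \cite{PP}]\label{main}
Let $\Om\subset\R^n$ be open and connected, let $m\ge n$, and let $K=\{A_1,A_2,A_3\}\subset\M^{m\times n}$ satisfy $\rank(A_i-A_j)=n$ for $i\ne j$. Then every measurable $B:\Om\to K$ with $\Div B=0$ in $\dpr(\Om,\R^m)$ is constant almost everywhere.
\end{theorem}

The proof in \cite{PP} is an induction on $n$. The matrices are first made square by a suitable projection, and then put in block triangular form. The field is restricted to almost every plane of a parallel family, the three gradient theorem is applied on each plane, and one variable is eliminated. We know of no other proof for general triples. In particular, the extension to all first order operators by M.~Sorella and R.~Tione \cite[Proposition A.1]{ST} is deduced from Theorem \ref{main}. Even in the plane, the usual elementary argument (see \cite{Mu}) distinguishes cases according to the real normal form of a matrix, and uses the regularity of holomorphic functions in one of them.

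Our proof has none of these steps. It works directly with rectangular matrices in any dimension, and needs only left inverses, mollification and the product rule. It gives the following sharper statement, in which nothing is assumed about $\rank(A_1-A_2)$.

\begin{theorem}\label{phase}
Let $\Om\subset\R^n$ be open and connected, and let $A_1,A_2,A_3$ be distinct matrices in $\M^{m\times n}$ with
\[
\rank(A_1-A_3)=\rank(A_2-A_3)=n .
\]
If $B:\Om\to\{A_1,A_2,A_3\}$ is measurable and $\Div B=0$ in $\dpr(\Om,\R^m)$, then either $B=A_3$ a.e.\ or $B\neq A_3$ a.e.
\end{theorem}

The starting point is that the characteristic functions $u,v$ of two phases solve a system $\nabla u=M\nabla v$ with a constant matrix $M$. Such systems were studied by M.~Jodeit and P.~J.~Olver \cite{JO}, and through function theory on commutative algebras by W.~C.~Waterhouse \cite{Wa} and K.~J.~Ciosmak \cite{Ci}. That smooth solutions generate new ones by multiplication belongs to this classical theory. When $M$ is a rotation of the plane by a right angle, our identity \eqref{prod} just says that the square of a holomorphic function is holomorphic. Extending such a rule to weak solutions by mollification is also a standard device, familiar from renormalized solutions \cite{DL}. Nonlinear relations among the components of a three-valued field were exploited in \cite{RRT}, for a specific diagonal triple, to obtain a scaling law. What we have not found in the literature is the observation that the relations $u^2=u$, $v^2=v$, $uv=0$, inserted in the quadratic identity, settle the problem at once.

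The identity also gives some information on approximate solutions.

\begin{theorem}\label{plane}
Let $\Om$ and $K$ be as in Theorem \ref{main}, with $\Om$ bounded and Lipschitz. Let $\Pi$ be the affine hull of $K$, and let $R>0$. There is a constant $C=C(\Om,K,R)$ such that
\[
\min_{i}\|B-A_i\|_{L^2(\Om)}\le C\,\|\dist(B,K)\|_{L^2(\Om)}
\]
for every measurable $B:\Om\to\Pi$ with $|B|\le R$ and $\Div B=0$ in $\dpr(\Om,\R^m)$.
\end{theorem}

The note is organized as follows. Section \ref{prel} contains the notation and the only lemma we need. In Section \ref{proofs} we prove Theorems \ref{phase} and \ref{main}. Section \ref{approx}, on which the preceding ones do not depend, is devoted to Theorem \ref{plane}.

\section{Preliminaries}\label{prel}

We write $\M^{m\times n}$ for the real $m\times n$ matrices, $\chi_E$ for the characteristic function of a set $E$, and $\{\rho_\e\}$ for a standard family of mollifiers. Gradients are column vectors and derivatives are distributional. Thus $\Div(uP)=P\nabla u$ for a scalar function $u$ and a constant matrix $P$. A matrix $P\in\M^{m\times n}$ of rank $n$ has the left inverse $P^+:=(P^TP)^{-1}P^T$.

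\begin{lemma}\label{lem}
Let $P,Q\in\M^{m\times n}$ have rank $n$, and set $M:=-P^+Q$ and $N:=-Q^+P$. If $u,v\in L^\infty(\Om)$ satisfy $\Div(uP+vQ)=0$, then, in $\dpr(\Om,\R^n)$,
\begin{gather}
\nabla u=M\nabla v,\qquad \nabla v=N\nabla u,\label{lin}\\
2\nabla(uv)=M\nabla(v^2)+N\nabla(u^2).\label{prod}
\end{gather}
\end{lemma}

\begin{proof}
Multiplying the equation $P\nabla u+Q\nabla v=0$ by $P^+$ and by $Q^+$ gives \eqref{lin}. Let $U$ be a ball with $\overline U\subset\Om$. For small $\e$, the smooth functions $u_\e:=u*\rho_\e$ and $v_\e:=v*\rho_\e$ also satisfy \eqref{lin} in $U$, because $M$ and $N$ are constant. Hence
\begin{align*}
2\nabla(u_\e v_\e)&=2v_\e\nabla u_\e+2u_\e\nabla v_\e\\
&=2v_\e M\nabla v_\e+2u_\e N\nabla u_\e
=M\nabla(v_\e^2)+N\nabla(u_\e^2).
\end{align*}
As $\e\to0$ we have $u_\e\to u$ and $v_\e\to v$ in $L^2(U)$. The three products therefore converge in $L^1(U)$, and their gradients converge as distributions. This proves \eqref{prod} in every such ball, and so in $\Om$.
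\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[{\bf Proof of Theorem \ref{phase}}]
Set $u:=\chi_{\{B=A_1\}}$ and $v:=\chi_{\{B=A_2\}}$. Then
\[
B=A_3+u\,(A_1-A_3)+v\,(A_2-A_3),
\]
so Lemma \ref{lem} applies with $P=A_1-A_3$ and $Q=A_2-A_3$. Since $uv=0$, $u^2=u$ and $v^2=v$, identity \eqref{prod} followed by \eqref{lin} gives
\[
0=M\nabla v+N\nabla u=\nabla u+\nabla v .
\]
As $\Om$ is connected, $\chi_{\{B=A_3\}}=1-u-v$ is constant almost everywhere.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
One of the three values, say $A_3$, is taken on a set of positive measure. By Theorem \ref{phase} it is taken almost everywhere.
\end{proof}

\begin{remark}
Neither rank condition in Theorem \ref{phase} can be dropped. Suppose that $(A_i-A_3)\xi=0$ for some $i\in\{1,2\}$ and some $\xi\ne0$, and take a hyperplane orthogonal to $\xi$ which meets $\Om$. The field equal to $A_i$ on one side of it and to $A_3$ on the other is divergence free.
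\end{remark}

\begin{remark}
The three gradient theorem for exact solutions now follows in every dimension, through the reduction in \cite[Appendix]{ST}, which is credited there to G.~De Philippis. For $A\in\M^{m\times n}$, let $T(A)$ be the matrix with $n$ columns defined by
\[
T(A)\xi=(a_{ij}\xi_k-a_{ik}\xi_j)_{i,j,k},\qquad \xi\in\R^n .
\]
The map $T$ is linear, and $\Div T(Df)=0$ for every Lipschitz map $f$, by the symmetry of second derivatives. For $\xi\neq0$, we have $T(A)\xi=0$ exactly when all the rows of $A$ are multiples of $\xi$. Thus $\rank T(A)=n$ whenever $\rank A>1$. If $Df\in\{A_1,A_2,A_3\}$ a.e.\ and $\rank(A_i-A_j)>1$ for $i\ne j$, Theorem \ref{main} shows that $T(Df)$ is constant. The matrices $T(A_i)$ being distinct, $f$ is affine.
\end{remark}

\section{Approximate solutions}\label{approx}

In view of the examples in \cite{GN}, the argument above cannot apply to arbitrary approximate solutions. It does apply to fields which are exactly divergence free and stay in the affine hull of $K$. We use the inequality of J.~Ne\v cas (see \cite{Ne} or \cite[Chapter I, Proposition 1.2]{Te}): if $\Om$ is a bounded connected open set with Lipschitz boundary, then
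\begin{equation}\label{necas}
\|f-\bar f\|_{L^2(\Om)}\le C(\Om)\,\|\nabla f\|_{W^{-1,2}(\Om)}\qquad\text{for all }f\in L^2(\Om),
\end{equation}
where $\bar f$ denotes the mean value of $f$ in $\Om$.

\begin{proof}[{\bf Proof of Theorem \ref{plane}}]
Set $d:=\dist(B,K)$, and let $C$ denote constants depending only on $\Om$, $K$ and $R$. If $A_i$ is an element of $K$ nearest to $\bar B$, then $|B-A_i|\le2|B-\bar B|+d$ pointwise. It is therefore enough to prove that
\begin{equation}\label{osc}
\|B-\bar B\|_{L^2(\Om)}\le C\|d\|_{L^2(\Om)} .
\end{equation}
Let $P:=A_1-A_3$ and $Q:=A_2-A_3$. If $\Pi$ is a line, then $B=A_3+uP$ with $P\nabla u=0$, so $B$ is constant and \eqref{osc} holds.

If $\Pi$ is a plane, we can write $B=A_3+uP+vQ$, where $u$ and $v$ are affine functions of $B$. By \eqref{lin} and \eqref{prod},
\[
\nabla(u+v)=2\nabla(uv)+M\nabla(v-v^2)+N\nabla(u-u^2).
\]
The functions $uv$, $v-v^2$ and $u-u^2$ are fixed polynomials in $B$ which vanish on $K$. Since $|B|\le R$, each of them is bounded in absolute value by $Cd$. Hence $\|\nabla(u+v)\|_{W^{-1,2}}\le C\|d\|_{L^2}$. By \eqref{necas}, the barycentric coordinate $\theta_3:=1-u-v$ of $B$ satisfies
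\[
\|\theta_3-\bar\theta_3\|_{L^2(\Om)}\le C\|d\|_{L^2(\Om)}.
\]
Permuting the matrices, we get the same bound for $\theta_1:=u$ and $\theta_2:=v$. Since $B=\sum_i\theta_iA_i$, this proves \eqref{osc}.
\end{proof}

\begin{remark}
Let $\Om$ and $K$ be as in Theorem \ref{plane}, and let $\{B_h\}$ be a uniformly bounded sequence of divergence free fields with values in $\Pi$, such that $\dist(B_h,K)\to0$ in measure. Then a subsequence converges in $L^2$ to one of the $A_i$. Consequently an approximate solution cannot be both exactly divergence free and confined to $\Pi$.
\end{remark}

\end{document}
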